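\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\oM}{\overline{M}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ev}{ev}

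\title[Principal series and simple Harish-Chandra bimodules]{Principal series and simple Harish-Chandra bimodules in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a standard reductive group in positive characteristic. We give a short proof of the theorem of Groves, Topley and Westaway which classifies the simple Harish-Chandra bimodules for $G$ and gives their central characters. Frobenius reciprocity and a dimension count show that every bimodule supported on a semisimple orbit $G/H$ is a principal series $\Ind_H^G N$. The proof uses neither descent to a non-reduced stabiliser nor the Friedlander--Parshall equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $\kk$, with Lie algebra $\fg$. The Harish-Chandra bimodules for $G$ are the finitely generated $U(\fg)$-bimodules whose adjoint $\fg$-action comes from a compatible action of $G$. In positive characteristic the simple ones were recently classified by Groves, Topley and Westaway \cite{GTW}. We give a shorter proof of their theorem, by showing that every simple bimodule is a principal series. We start with some background.

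\subsection{Characteristic zero: principal series}

Over $\mathbb{C}$ the simple Harish-Chandra bimodules were classified by Zhelobenko using principal series (see \cite{Du}), and again by Bernstein and Gelfand using projective functors \cite{BG}. As a $G$-module, a principal series is induced from a maximal torus. Homomorphisms into it are computed by taking coinvariants for a nilpotent subalgebra, a form of Frobenius reciprocity due to Casselman (see \cite[\S 3.8]{Wa}). For a bimodule $M$ these coinvariants are $M/(\fn^-M+M\fn)$, a functor which also appears in \cite{KS}. Much of the difficulty of the theory comes from the fact that principal series can be reducible.

\subsection{The modular setting}

In characteristic $p$, Harish-Chandra bimodules have been studied in connection with the affine Hecke category, for instance in \cite{BR, Lo}. The classification in \cite{GTW}, whose proof is the only one we know of, goes through a chain of equivalences. A bimodule supported on a semisimple orbit is localised to an equivariant sheaf. This is descended to a module for a reduced enveloping algebra, equivariant for a non-reduced stabiliser, and then converted back into a bimodule. An equivariant version of the theorem of Kac--Weisfeiler and Friedlander--Parshall \cite{KW, FP} passes to a Levi subgroup. Finally one classifies the simple modules for a Frobenius neighbourhood of the diagonal.

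We replace this chain by one pair of adjoint functors, the principal series and the coinvariants. When the Levi subgroup is the stabiliser of a point of the support, they turn out to be quasi-inverse.

\subsection{This paper}

From now on $\kk$ has characteristic $p>0$ and $G$ is \emph{standard}: its derived subgroup is simply connected, $p$ is good, and $\fg$ has a non-degenerate $G$-invariant bilinear form.

We regard a $U(\fg)$-bimodule as a module for $\fd:=\fg\oplus\fg$ by $(x,y)m=xm-my$, and put $\Delta x=(x,x)$. As in \cite{GTW}, the words \emph{left} and \emph{right} refer to the two summands of $\fd$, also for central characters. Let $K\subseteq G$ be a closed subgroup and $\fa\subseteq\fd$ a $K$-stable subalgebra containing $\Delta(\Lie K)$. An \emph{$(\fa,K)$-module} is a rational $K$-module with a $K$-equivariant action of $\fa$, such that $\Delta(\Lie K)$ acts by the differential of the $K$-action. The category $\HC^GU(\fg)$ of \emph{Harish-Chandra bimodules} consists of the $(\fd,G)$-modules which are finitely generated over the left copy of $U(\fg)$.

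The map $\xi(x)=x^p-x^{[p]}$ extends to a $G$-equivariant $p$-semilinear ring isomorphism from $S(\fg)=\kk[\fg^*]$ onto the $p$-centre $Z_p(\fg)$. We let $Z_p(\fg)$ act on bimodules on the left, and the \emph{$p$-support} of a bimodule is the subscheme defined by its annihilator in $Z_p(\fg)$. For a closed subvariety $X\subseteq\fg^*$, let $I_X\subseteq Z_p(\fg)$ be the image under $\xi$ of the ideal of $X$. If $X$ is $G$-stable, then $\HC_X^GU(\fg)$ is the full subcategory of bimodules killed by $I_X$.

\subsection{Classification of simple objects in \texorpdfstring{$\HC^GU(\fg)$}{HC}}
\label{ss:statement}

Let $\OO\subseteq\fg^*$ be a semisimple orbit and $\chi\in\OO$. The stabiliser $H=G^\chi$ is a Levi subgroup, with Lie algebra $\fh=\fg^\chi$. Choose a maximal torus and a Borel subgroup $T\subseteq B_H\subseteq H$, and a parabolic subgroup $P=HU$ of $G$ with unipotent radical $U$. Put $\ft=\Lie T$ and $\fu=\Lie U$. Highest weights for $\fg$, and the dot action of the Weyl group $W$ on $\ft^*$, refer to the Borel subgroup $B_HU$. We write $W_\bullet\nu$ for the character by which $U(\fg)^G$ acts on a highest weight vector of weight $\nu\in\ft^*$.

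Let $X^\chi(T)_+\subseteq X(T)$ be the set of dominant weights for $H$. For $\gamma\in X^\chi(T)_+$, let $L^\chi(\gamma)$ be the simple $H$-module of highest weight $\gamma$. We give its Frobenius twist $L^\chi(\gamma)^F$ the zero action of $\fh\oplus\fh$. For $\mu\in X(T)/pX(T)$, let $L_0^\chi(\mu)$ be the simple restricted $\fh$-module of highest weight $\mu$, and fix an extension of it to an $H$-module. Then $L_0^\chi(\mu_1)\boxtimes L_0^\chi(\mu_2)$, with the diagonal action of $H$, lies in $\HC_0^HU(\fh)$.

We need two one-dimensional $(\fh\oplus\fh,H)$-modules. Choose a character $\lambda_\chi$ of $\fh$ with $p$-character $\chi|_\fh$, and let $\delta$ be the $(p-1)$st power of the character of $H$ on $\bigwedge^{\mathrm{top}}\fu$.
\begin{itemize}
\item On $E$ the group $H$ acts trivially, and $\fh\oplus\fh$ acts by $(\lambda_\chi,-\lambda_\chi)$.
\item On $D$ the group $H$ acts by $\delta^{-1}$, and $\fh\oplus\fh$ acts by $(0,-d\delta)$.
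\end{itemize}
All of these choices are possible, see Section~\ref{ss:repsH}. For $N\in\HC_0^HU(\fh)$ we put
\begin{equation}\label{eq:Gamma}
\Gamma(N):=\Ind_H^G(N\otimes E\otimes D).
\end{equation}
This is ordinary induction of algebraic group modules, with the bimodule structure given by Proposition~\ref{P:principal}.

\begin{Theorem}\label{T:main}
The functor $\Gamma\colon\HC_0^HU(\fh)\to\HC_\OO^GU(\fg)$ is an equivalence, with quasi-inverse
\begin{equation}\label{eq:inverse}
M\longmapsto (M/I_\chi M)^{\fu\oplus\fu}\otimes E^*.
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item The $p$-support of every simple object of $\HC^GU(\fg)$ is a (reduced) semisimple orbit.
\item The bimodules
\[
\Gamma\Big(\big(L_0^\chi(\mu_1)\boxtimes L_0^\chi(\mu_2)\big)\otimes L^\chi(\gamma)^F\Big),\qquad \mu_1,\mu_2\in X(T)/pX(T),\quad\gamma\in X^\chi(T)_+,
\]
are simple and pairwise non-isomorphic, and every simple object of $\HC_\OO^GU(\fg)$ is isomorphic to one of them.
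\item The bimodule labelled by $(\mu_1,\mu_2,\gamma)$ has left central character $W_\bullet(\mu_1+\lambda_\chi)$ and right central character $W_\bullet(\mu_2-\lambda_\chi)$.
\end{enumerate}
\end{Theorem}

The functor called $\Gamma$ in \cite{GTW} is defined as a quasi-inverse of \eqref{eq:inverse}, see \cite[\S 5.2]{GTW}. So it is isomorphic to ours, and Theorem~\ref{T:main} is \cite[Theorem~1.1]{GTW} with the same labelling. No result of \cite{GTW} is used below.

The main step is Lemma~\ref{L:free}, which computes the rank of a bimodule from its coinvariants. Its statement can also be deduced from \cite[Theorem~3.2]{FP}. We instead prove it in a few lines, by looking at the bimodule near $\chi$ and not only at its fibre: there the $p$th powers of root vectors form a regular sequence. The homological argument is modelled on the usual proof of the Auslander--Buchsbaum formula \cite{AB}. The construction of the principal series is an algebraic form of the classical one recalled above.

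The two remaining ingredients are not new, and we include their short proofs for completeness. Lemma~\ref{L:support} is essentially the argument of \cite[\S 3.3]{GTW}. Proposition~\ref{P:restricted} follows the standard proof of Steinberg's tensor product theorem \cite{CPS}, \cite[II.3.16]{Ja2}, as does its counterpart in \cite[\S 6]{GTW}. See \cite[\S 1.4]{GTW} for earlier work on that case, and \cite[\S 11]{Vu} for a quantum analogue. We do not treat the further results of \cite{GTW} on blocks and on non-closed orbits.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}

This section collects the standard facts that we use. We keep the notation of Section~\ref{ss:statement}.

\subsection{Conventions}

Modules for algebraic groups are rational. For any restricted Lie algebra $\fa$, the map $\xi\colon x\mapsto x^p-x^{[p]}$ is additive and takes central values in $U(\fa)$. If $\fa$ is the Lie algebra of a unipotent group, then the restricted enveloping algebra $U_0(\fa)$ is a local Frobenius algebra of dimension $p^{\dim\fa}$. In particular, its only simple module is $\kk$ and its socle is one-dimensional. Root vectors $e_\alpha\in\fg$ satisfy $e_\alpha^{[p]}=0$.

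\subsection{Semisimple orbits}
\label{ss:orbits}

Under the standard hypotheses, a coadjoint orbit is closed if and only if it is semisimple, and the stabiliser of a semisimple element $\chi$ is a connected Levi subgroup with Lie algebra $\fg^\chi$. See \cite[\S\S 2.2, 7.13]{Ja3}, \cite[\S 7.4]{Ja1} and \cite[Theorem~3.14]{St}. Thus $\OO\cong G/H$ is a smooth irreducible affine variety. Being fixed by $T$, the functional $\chi$ vanishes on all root vectors.

Write $\fg=\fu^-\oplus\fh\oplus\fu$, $\fp=\fh\oplus\fu$ and $\fp^-=\fu^-\oplus\fh$. Let $\Psi$ be the set of roots of $\fu^-\oplus\fu$, and $n=|\Psi|=\dim\OO$. Put $A=\kk[\OO]$, let $\fm\subseteq A$ be the maximal ideal of $\chi$, and let $t_\alpha\in\fm$ be the function $\eta\mapsto\eta(e_\alpha)$, for $\alpha\in\Psi$. The tangent space $T_\chi\OO=\fg\cdot\chi$ annihilates $\fh$, so by dimension it equals $(\fg/\fh)^*$. Therefore
\begin{equation}\label{eq:coordinates}
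\text{the $t_\alpha$, $\alpha\in\Psi$, are a regular system of parameters for $A$ at $\chi$.}
\end{equation}

The map $\xi(a)\mapsto(a|_\OO)^p$ identifies $Z_p(\fg)/I_\OO$ with the subalgebra $R:=\{a^p\mid a\in A\}$ of $A$, over which $A$ is finite. Since $a\mapsto a^p$ is a ring isomorphism $A\to R$, the $t_\alpha^p$ are a regular system of parameters for the localisation $R_\chi$ of $R$ at $I_\chi$. Also
\begin{equation}\label{eq:truncated}
A/I_\chi A\cong\kk[t_\alpha\mid\alpha\in\Psi]/(t_\alpha^p\mid\alpha\in\Psi).
\end{equation}

For a finite-dimensional $H$-module $N$, let $\Ind N=\Ind_H^GN$ be the $G$-module of morphisms $f\colon G\to N$ with $f(gh)=h^{-1}f(g)$ for $g\in G$, $h\in H$. Put $\ev(f)=f(1)$, so that $f(g)=\ev(g^{-1}f)$. We use two facts from \cite[I.3.4, I.5.14--16]{Ja2}.
\begin{itemize}
\item (Frobenius reciprocity.) For every $G$-module $Y$, composition with $\ev$ is a bijection $\Hom_G(Y,\Ind N)\to\Hom_H(Y,N)$.
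\item $\Ind N$ consists of the sections of the vector bundle $G\times^HN$ on $\OO$. As $\OO$ is affine, it is a finitely generated projective $A$-module of rank $\dim N$, and $\ev$ is surjective with kernel $\fm\Ind N$.
\end{itemize}

\subsection{Representations of the Levi subgroup}
\label{ss:repsH}

The derived subgroup of $G$ is simply connected, so the simple coroots of $H$ are the first $s$ members of some basis of the cocharacter lattice of $T$. Let $h_1,\dots,h_r\in\ft$ be the differentials of this basis, and $\varpi_1,\dots,\varpi_r\in X(T)$ the dual basis. For $i>s$ the weight $\varpi_i$ extends to a character of $H$.

For $i\le s$ we have $h_i\in[\fh,\fh]$, so $\chi(h_i)=0$. Since $h_i^{[p]}=h_i$ and $e_\alpha^{[p]}=0$, the characters of $\fh$ with $p$-character $\chi|_\fh$ are exactly the sums $\sum_{i>s}c_i\,d\varpi_i$ with $c_i^p-c_i=\chi(h_i)^p$. So $\lambda_\chi$ exists and is fixed by $H$, and $E$ is an $(\fh\oplus\fh,H)$-module.

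The $L_0^\chi(\mu)$ represent the isomorphism classes of simple restricted $\fh$-modules, without repetition \cite[II.3.10]{Ja2}. Each $\mu$ has a representative in $X(T)$ whose coefficients of $\varpi_1,\dots,\varpi_s$ lie in $\{0,\dots,p-1\}$. By Curtis's theorem \cite[II.3.15]{Ja2}, the simple $H$-module with this highest weight restricts to $L_0^\chi(\mu)$, so $L_0^\chi(\mu)$ does extend to $H$. Finally, the $H$-modules on which $\fh$ acts by zero are the Frobenius twists \cite[I.9.5--6, II.3.16]{Ja2}. The simple ones are therefore the $L^\chi(\gamma)^F$, again without repetition.

\section{Harish-Chandra bimodules}

Here we make two observations about the action of the $p$-centre. A Harish-Chandra bimodule $M$ is finitely generated over $Z_p(\fg)$, because $U(\fg)$ is. The differential of a group action is restricted, so $\xi(\Delta x)$ acts on $M$ by zero. Hence
\begin{equation}\label{eq:leftright}
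\xi(0,x)=-\xi(x,0)\quad\text{on $M$, for all }x\in\fg.
\end{equation}

\begin{Lemma}\label{L:support}
If $M\in\HC^GU(\fg)$ is simple, then its annihilator in $Z_p(\fg)$ is $I_\OO$ for some semisimple orbit $\OO$.
\end{Lemma}

\begin{proof}
The support of $M$ is non-empty, closed and $G$-stable. So it contains a closed orbit $\OO$, which is semisimple, and the annihilator of $M$ lies in $I_\OO$. By Nakayama's lemma the subobject $I_\OO M$ is proper, hence zero.
\end{proof}

We now fix $\OO$ and $\chi$ again. For $M\in\HC_\OO^GU(\fg)$, the fibre $\oM:=M/I_\chi M$ is a finite-dimensional $(\fd,H)$-module.

\begin{Lemma}\label{L:projective}
Every $M\in\HC_\OO^GU(\fg)$ is a projective $R$-module of rank $\dim\oM$.
\end{Lemma}

\begin{proof}
As $R$ is a domain, the locus where $M$ is locally free is open and non-empty. It is also $G$-stable, and $G$ permutes the maximal ideals of $R$ transitively.
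\end{proof}

\section{Principal series for Harish-Chandra bimodules}

In this section we construct $\Gamma$ and prove that it is an equivalence. Consider the following $H$-stable restricted subalgebras of $\fd$:
\[
\fq:=\fp^-\oplus\fp,\qquad \fv:=\fu^-\oplus\fu.
\]
In each case the first summand lies in the left copy of $\fg$ and the second in the right copy. We have $\fq/\fv=\fh\oplus\fh$ and
\[
\fd=\Delta\fg+\fq,\qquad \Delta\fg\cap\fq=\Delta\fh.
\]
The objects of $\HC_\chi^HU(\fh)$ are the finite-dimensional $(\fh\oplus\fh,H)$-modules with left $p$-character $\chi|_\fh$. By \eqref{eq:leftright}, applied to $H$, their right $p$-character is $-\chi|_\fh$. We view them as $(\fq,H)$-modules killed by $\fv$.

\subsection{Induction from the Levi subgroup}

\begin{Proposition}\label{P:principal}
Let $N\in\HC_\chi^HU(\fh)$.
\begin{enumerate}
\item The $G$-module $\Ind N$ has a unique $(\fd,G)$-module structure for which $\ev$ is $\fq$-linear.
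\item For every $(\fd,G)$-module $M$, composition with $\ev$ is a bijection
\[
\Hom_{(\fd,G)}(M,\Ind N)\longrightarrow\Hom_{(\fq,H)}(M,N).
\]
\item $Z_p(\fg)$ acts on $\Ind N$ through $R\subseteq A$. Consequently $\Ind N$ lies in $\HC_\OO^GU(\fg)$, and its rank over $R$ is $p^n\dim N$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We repeatedly use that a $G$-map into $\Ind N$ is determined by its composition with $\ev$.

(1) Write $x\cdot f$ for the differential of the $G$-action. The required action must satisfy
\begin{equation}\label{eq:action}
\ev\big((\Delta x+y)f\big)=\ev(x\cdot f)+y\ev(f)\qquad(x\in\fg,\ y\in\fq,\ f\in\Ind N).
\end{equation}
The right side depends only on $\Delta x+y$ and $f$, because $\ev(x\cdot f)=(\Delta x)\ev(f)$ for $x\in\fh$. So it defines an $H$-map $\fd\otimes\Ind N\to N$. This lifts to a unique $G$-map $\fd\otimes\Ind N\to\Ind N$, written $y\otimes f\mapsto yf$. By \eqref{eq:action}, $\ev$ is $\fq$-linear and $(\Delta x)f=x\cdot f$.

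It remains to show that the $G$-map
\[
c\colon\ y\otimes y'\otimes f\longmapsto y(y'f)-y'(yf)-[y,y']f
\]
is zero. Differentiating the equivariance of $y\otimes f\mapsto yf$ shows that $c$ vanishes when $y$ or $y'$ lies in $\Delta\fg$. When both lie in $\fq$, the map $\ev\circ c$ vanishes because $N$ is a $\fq$-module. So $\ev\circ c=0$, and $c=0$.

(2) Let $\phi\colon M\to\Ind N$ be a $G$-map with $\ev\circ\phi$ a $\fq$-linear map. The $G$-map $y\otimes m\mapsto\phi(ym)-y\phi(m)$ vanishes for $y\in\Delta\fg$, and its composition with $\ev$ vanishes for $y\in\fq$. Hence it is zero, and $\phi$ is $\fd$-linear. Now apply Frobenius reciprocity.

(3) Let $\tilde\chi=(\chi,-\chi)\in\fd^*$. The element $\xi(y)-\tilde\chi(y)^p$ is additive in $y\in\fd$. It kills $\Ind N$ for $y\in\Delta\fg$, and it kills $N$ for $y\in\fq$. Therefore $\ev(\xi(y)f)=\tilde\chi(y)^p\ev(f)$ for all $y\in\fd$. For $x\in\fg$ acting on the left, and $g\in G$, we obtain
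\[
(\xi(x)f)(g)=\ev\big(\xi(g^{-1}x)\,g^{-1}f\big)=\chi(g^{-1}x)^pf(g)=(g\chi)(x)^pf(g).
\]
This is the first claim. It follows that $\Ind N$ is finitely generated over $R$. Its fibre is free of rank $\dim N$ over the algebra \eqref{eq:truncated}, which has dimension $p^n$.
\end{proof}

\subsection{Coinvariants}

Define a right exact functor
\[
J\colon\HC_\OO^GU(\fg)\longrightarrow\HC_\chi^HU(\fh),\qquad J(M):=\oM/\fv\oM.
\]

\begin{Lemma}\label{L:free}
For $M\in\HC_\OO^GU(\fg)$ we have $\dim\oM=p^n\dim J(M)$, and $\oM$ is a free $U_0(\fv)$-module.
\end{Lemma}

\begin{proof}
The localisation $M_\chi=R_\chi\otimes_RM$ is a $\fd$-module, and it is free over $R_\chi$ by Lemma~\ref{L:projective}. The algebra $\fv$ has a basis $(y_\alpha)_{\alpha\in\Psi}$, where $y_\alpha=(e_\alpha,0)$ for roots of $\fu^-$ and $y_\alpha=(0,e_\alpha)$ for roots of $\fu$. By \eqref{eq:leftright}, $y_\alpha^p=\xi(y_\alpha)$ acts as $\pm t_\alpha^p$. So the $y_\alpha^p$ act on $M_\chi$ as a regular sequence, with quotient $\oM$.

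For a finite-dimensional right $U_0(\fv)$-module $X$, put
\[
F_i(X):=\Tor_i^{U(\fv)}(X,M_\chi).
\]
By the PBW theorem, the Koszul complex of the central elements $y_\alpha^p$ is a free resolution of $U_0(\fv)$ over $U(\fv)$. Hence
\[
F_0(U_0(\fv))=\oM,\qquad F_i(U_0(\fv))=0\quad\text{for }i>0,
\]
and $F_0(\kk)=J(M)$.

We claim that $F_i(\kk)=0$ for all $i>0$. For $i>n$ this follows from the Chevalley--Eilenberg resolution. Suppose that $i>0$ and $F_{i+1}(\kk)=0$. Every $X$ has trivial composition factors, so $F_{i+1}$ vanishes identically. An embedding $\kk\hookrightarrow U_0(\fv)$ then induces an embedding $F_i(\kk)\hookrightarrow F_i(U_0(\fv))=0$. The claim follows by descending induction.

In particular $F_1=0$, so $F_0$ is exact. Applying $F_0$ to a composition series of $U_0(\fv)$ gives $\dim\oM=p^n\dim J(M)$. As $U_0(\fv)$ is local, $\oM$ is generated over it by $\dim J(M)$ elements, and by dimension they form a basis.
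\end{proof}

\begin{Theorem}\label{T:equivalence}
The functors $\Ind$ and $J$ are quasi-inverse equivalences between $\HC_\chi^HU(\fh)$ and $\HC_\OO^GU(\fg)$.
\end{Theorem}

\begin{proof}
The map $\ev$ kills $\fv\Ind N$ and $I_\chi\Ind N$, so it induces a natural surjection $\varepsilon_N\colon J(\Ind N)\to N$. By Proposition~\ref{P:principal}(3) and Lemma~\ref{L:free} both sides have the same dimension. So $\varepsilon_N$ is an isomorphism.

By Proposition~\ref{P:principal}(2), the projection $M\to J(M)$ lifts to a natural morphism $\eta_M\colon M\to\Ind J(M)$. Then $\varepsilon_{J(M)}\circ J(\eta_M)$ is the identity, so $J(\eta_M)$ is an isomorphism. Since $J$ is right exact, it kills the cokernel of $\eta_M$, which is therefore zero by Lemmas~\ref{L:projective} and~\ref{L:free}. Thus $\eta_M$ is a surjection between projective $R$-modules of the same rank $p^n\dim J(M)$, hence an isomorphism.
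\end{proof}

\subsection{Invariants}

Theorem~\ref{T:equivalence} already reduces the classification to $H$. The next lemma identifies our labels with those of \cite{GTW}, and will also give the central characters.

\begin{Lemma}\label{L:invariants}
For $M\in\HC_\OO^GU(\fg)$ there is a natural isomorphism $\oM^{\,\fu\oplus\fu}\cong J(M)\otimes D^*$ of $(\fh\oplus\fh,H)$-modules.
\end{Lemma}

\begin{proof}
Write $V=\oM$, $\fu_1=\fu\oplus0$, $\fu_1^-=\fu^-\oplus0$ and $\fu_2=0\oplus\fu$. By Lemma~\ref{L:free}, the quotient $Q=V/\fu_1^-V$ has dimension $p^{-n/2}\dim V$ and is free over $U_0(\fu_2)$.

{\it Step 1: the projection $V^{\fu_1}\to Q$ is bijective.}

The dual of $V$ is generated over $U_0(\fu_1)$ by $\dim V^{\fu_1}$ elements, so $\dim V^{\fu_1}\ge\dim Q$. It is therefore enough to prove injectivity. By Theorem~\ref{T:equivalence} we may take $M=\Ind N$. If $v\in V^{\fu_1}\cap\fu_1^-V$, then
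\[
K:=U(\fd)v=U(\fp^-\oplus\fg)v\subseteq\fu_1^-V\subseteq\ker(\ev)=\fm V.
\]
Since $\fg\cdot\chi=T_\chi\OO$, by \eqref{eq:coordinates} there are $x_\alpha\in\fg$ whose vector fields on $\OO$ equal $\partial/\partial t_\alpha$ at $\chi$. The $\fm$-adic associated graded of $V$ is the tensor product of \eqref{eq:truncated} with $N$, and by the Leibniz rule $\Delta x_\alpha$ induces on it the operator $\partial/\partial t_\alpha\otimes1$ of degree $-1$. These operators have no common kernel in positive degrees. As $K$ is stable under $\Delta\fg$, it follows that $K\subseteq\fm^iV$ implies $K\subseteq\fm^{i+1}V$ for $i\ge1$. So $K=0$ and $v=0$.

{\it Step 2: $Q^{\fu_2}\cong J(M)\otimes D^*$.}

Let $\sigma\in U_0(\fu_2)$ be the product, in some order, of the $e_\alpha^{p-1}$ over the roots of $\fu$. Its weight $\delta$ has maximal height among the weights of $U_0(\fu_2)$. So $\fu_2\sigma=\sigma\fu_2=0$, and $\sigma$ spans the socle. The line $\kk\sigma$ is thus stable under the adjoint actions of $H$ and $\fh\oplus\fh$, and it is isomorphic to $D^*$. Since $Q$ is free, $q\otimes\sigma\mapsto\sigma q$ is an isomorphism $(Q/\fu_2Q)\otimes\kk\sigma\to Q^{\fu_2}$. Finally, $Q/\fu_2Q=J(M)$.

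The projection in Step 1 commutes with $H$ and with $\fh\oplus\fg$, so it identifies $V^{\fu\oplus\fu}$ with $Q^{\fu_2}$. This completes the proof.
\end{proof}

\section{Classification of simple modules}

It remains to list the simple objects of $\HC_0^HU(\fh)$ and to put the pieces together.

\subsection{Simple restricted bimodules}

\begin{Proposition}\label{P:restricted}
The objects $\big(L_0^\chi(\mu_1)\boxtimes L_0^\chi(\mu_2)\big)\otimes L^\chi(\gamma)^F$ represent the isomorphism classes of simple objects of $\HC_0^HU(\fh)$, without repetition.
\end{Proposition}

\begin{proof}
The modules $S=L_0^\chi(\mu_1)\boxtimes L_0^\chi(\mu_2)$ are the distinct simple restricted $\fh\oplus\fh$-modules. Let $Y$ be a finite-dimensional $H$-module killed by $\fh$, and give it the zero action of $\fh\oplus\fh$. Then $S\otimes Y$ lies in $\HC_0^HU(\fh)$. By Schur's lemma its subobjects are the $S\otimes Y'$ with $Y'\subseteq Y$ an $H$-submodule, so it is simple exactly when $Y$ is. It determines $S$, and it determines $Y\cong\Hom_{\fh\oplus\fh}(S,S\otimes Y)$.

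Conversely, let $N$ be simple and choose $S$ with $Y:=\Hom_{\fh\oplus\fh}(S,N)\ne0$. This is an $H$-submodule of $\Hom_\kk(S,N)$. It is killed by $\fh$, because its elements commute with $\Delta\fh$. Evaluation $S\otimes Y\to N$ is a morphism in $\HC_0^HU(\fh)$, injective by Schur's lemma and surjective by simplicity. The possible $Y$ were listed in Section~\ref{ss:repsH}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

Tensoring with $E\otimes D$ is an equivalence from $\HC_0^HU(\fh)$ to $\HC_\chi^HU(\fh)$. By Theorem~\ref{T:equivalence}, the functor $\Gamma$ of \eqref{eq:Gamma} is therefore an equivalence, with quasi-inverse $M\mapsto J(M)\otimes D^*\otimes E^*$. By Lemma~\ref{L:invariants} this quasi-inverse is \eqref{eq:inverse}. Part (1) is Lemma~\ref{L:support}, and part (2) follows from Proposition~\ref{P:restricted}.

For part (3), let $N$ be the simple object labelled by $(\mu_1,\mu_2,\gamma)$ and put $M=\Gamma(N)$. Since $N$ is simple and finite-dimensional, its endomorphisms are scalars, and so are those of $M$. Both copies of $U(\fg)^G$ act on $M$ by endomorphisms, hence by scalars, which can be read off from any non-zero vector of $\oM$. Now $\oM^{\,\fu\oplus\fu}\cong N\otimes E$. So $\oM$ contains a highest weight vector for $\fg\oplus\fg$ of weight $(\mu_1+\lambda_\chi,\mu_2-\lambda_\chi)$, and the central characters are $W_\bullet(\mu_1+\lambda_\chi)$ and $W_\bullet(\mu_2-\lambda_\chi)$. \qed

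\end{document}
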